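\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Exam}[Theo]{Example}
\newtheorem{Defn}[Theo]{Definition}

\newcommand{\rep}{{\rm rep}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\SI}{{\rm SI}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\lp}{{}^\perp}

\begin{document}

\title[Isotropic Schur roots: a short proof]{A short proof of the Paquette--Weyman theorem on isotropic Schur roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\delta$ be an isotropic Schur root of an acyclic quiver $Q$. Paquette and Weyman described the simple objects of the perpendicular category $\A(\delta)$, and the ring of semi-invariants $\SI(Q,\delta)$, in terms of a tame subcategory $\R(Q,\delta)$. We give a short proof of their theorem. Unless $Q$ is Euclidean, $\A(\delta)$ has a simple object that is projective or injective. We find it using the non-zero morphism $\tau^{-1}X\to X$, where $X$ is a general representation of dimension vector $\delta$. Removing this object lowers the number of vertices, and the theorem follows by induction. We also obtain a definition of $\R(Q,\delta)$ that involves no choices and corrects an index set in the original definition.
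\end{abstract}

\section{Introduction}

Fix an algebraically closed field $k$, of any characteristic, and a quiver $Q$ with $n$ vertices and no oriented cycle. The perpendicular category $\A(d)$ of a dimension vector $d$ consists of the representations $Y$ such that $\Hom(Y,M)$ and $\Ext^1(Y,M)$ vanish for some $M$ of dimension vector $d$. By a theorem of Derksen and Weyman \cite{DW}, its simple objects give generators for the ring of semi-invariants $\SI(Q,d)$. If $Q$ is Euclidean and $d$ is its isotropic Schur root, then $\A(d)$ is the category of regular representations, and Skowro\'nski and Weyman \cite{SW} showed that $\SI(Q,d)$ is a polynomial ring or a hypersurface.

Paquette and Weyman \cite[Theorem 6.2]{PW} extended this picture to an isotropic Schur root $\delta$ of any $Q$. They attach to $\delta$ a tame connected subcategory $\R(Q,\delta)$, with isotropic Schur root $\bar\delta$. The simple objects of $\A(\delta)$ are the quasi-simple objects of $\R(Q,\delta)$ and finitely many further exceptional objects, and $\SI(Q,\delta)$ is a polynomial ring over $\SI(\R(Q,\delta),\bar\delta)$. Their argument places $\delta$ in a Kronecker subcategory and moves it across an exceptional sequence of stable representations, with a case analysis in rank three based on a theorem of Baer and Strau\ss. It also draws on King's criterion, stable decompositions, the algorithm for the canonical decomposition and the geometry of the cone of semistable dimension vectors. Later, Paquette, Prasad and Wehlau \cite{PPW} used unique factorization to show, in characteristic zero and for a larger class of dimension vectors, that the ring is a complete intersection. For $\delta$, this is a weaker conclusion.

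Our proof needs none of these tools. A Schur representation $X$ of dimension vector $\delta$ admits a non-zero morphism $\tau^{-1}X\to X$, unique up to a scalar. We show that for general $X$ its kernel is projective in $\A(\delta)$ and its cokernel is injective in $\A(\delta)$. If both vanish, then $\delta$ lives on a Euclidean component of $Q$. If not, $\A(\delta)$ has a simple projective or simple injective object. Passing to a perpendicular category of that object deletes it and keeps all the other simple objects. We repeat this until the quiver is Euclidean, and what is left is $\R(Q,\delta)$. The rings are then compared by restricting functions along one explicit map.

Some of the ingredients have appeared before. That the kernel and cokernel above are perpendicular to $X$ is, up to duality, the hereditary case of a result of Hochenegger, Kalck and Ploog on spherelike objects \cite[Theorem 4.4]{HKP}. Van Roosmalen \cite[Section 3]{vR} proves a related alternative between exceptional and $1$-spherical objects in hereditary categories with Serre duality. The replacement of $\delta$ by $\delta-\langle\delta,d_U\rangle d_U$ comes from \cite{PW}, and the study of semi-invariants through perpendicular categories goes back to Schofield \cite{Sch1}. The step we add is Proposition \ref{Dichotomy}, which produces the projective or injective object and so removes the case analysis. No result of \cite{PW}, \cite{HKP} or \cite{vR} is used in the proofs.

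Two points in the statement need care. We refer throughout to the arXiv version of \cite{PW} of May 2016. First, $\R(Q,\delta)$ is defined there by means of an index set $I$, which can be too small already for a Euclidean quiver with four vertices (Example \ref{Ex}). We define $\R(Q,\delta)$ intrinsically and show that it is the only subcategory for which the theorem can hold. We also show that the original construction produces it once $I$ is corrected. Second, the number of adjoined variables depends on the support of $\delta$, and we make it explicit.

Section 2 lists the standard facts we use. Section 3 contains the inductive step and Section 4 carries out the induction. The main result is Theorem \ref{Main}, in Section 5. Section 6, which is not needed for its proof, makes the comparison with the original construction.

\section{Preliminaries}

We do not assume $Q$ connected, since the induction does not preserve this property. The category of finite dimensional representations is $\rep(Q)$, and $d_M$ is the dimension vector of $M$.

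\subsection{Euler form and Schur roots}
The Euler form is the non-degenerate bilinear form with $\langle d_Y,d_M\rangle=\dim\Hom(Y,M)-\dim\Ext^1(Y,M)$. We write $Y\perp M$ when both spaces vanish. Since $\rep(Q)$ is hereditary, $\Ext^1(Y,-)$ takes epimorphisms to surjections and $\Ext^1(-,Y)$ takes monomorphisms to surjections.

We call $M$ \emph{Schur} if $\Hom(M,M)=k$, \emph{rigid} if $\Ext^1(M,M)=0$, and \emph{exceptional} if it is both. An \emph{isotropic Schur root} is the dimension vector $\delta$ of a Schur representation, with $\langle\delta,\delta\rangle=0$. Every Schur representation $X$ of dimension vector $\delta$ then has $\dim\Ext^1(X,X)=1$.

Let $\rep(Q,d)$ be the affine space of representations of dimension vector $d$. By semicontinuity, the Schur representations form an open subset, and so do the $M$ with $Y\perp M$ for a fixed $Y$. The ${\rm GL}_d$-orbit of $M$ has codimension $\dim\Ext^1(M,M)$. In particular, a rigid representation is determined by its dimension vector.

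If $X$ is indecomposable and not injective, and $Z=\tau^{-1}X$, the Auslander--Reiten formulas \cite[IV.2]{ASS} give isomorphisms, natural in $Y$,
\begin{equation}\label{AR}
\Ext^1(Y,X)\cong\Hom(Z,Y)^*,\qquad \Ext^1(Z,Y)\cong\Hom(Y,X)^*.
\end{equation}
Hence $\langle d_Z,-\rangle=-\langle-,d_X\rangle$.

\subsection{Thick subcategories}
A full subcategory is \emph{thick} if it is closed under kernels, cokernels and extensions. For a class $\mathcal X$ of representations, the categories
$$\lp\mathcal X=\{Y\mid Y\perp M\text{ for all }M\in\mathcal X\},\qquad \mathcal X^\perp=\{Y\mid M\perp Y\text{ for all }M\in\mathcal X\}$$
are thick. A thick subcategory $\C$ has \emph{rank} $r$ if it is equivalent to $\rep(Q')$ for an acyclic quiver $Q'$ with $r$ vertices. It is \emph{tame connected} if $Q'$ is Euclidean. The equivalence preserves $\Hom$ and $\Ext^1$, so it identifies the Grothendieck group $K_0(\C)$, with its Euler form, with a sublattice of $\mathbb Z^n$.

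An \emph{exceptional sequence} is a sequence $(X_1,\ldots,X_r)$ of exceptional representations with $X_i\perp X_j$ for $i<j$. We use the following facts; see \cite{GL,Sch1,CB}. Such a sequence generates a thick subcategory $\C$ of rank $r$, and every thick subcategory of rank $r$ arises in this way. Both $\C^\perp$ and $\lp\C$ have rank $n-r$, and $\lp(\C^\perp)=\C$. Moreover, the inclusion $D^b(\C)\to D^b(\rep(Q))$ has a right adjoint \cite{Bo}.

The \emph{Ext-quiver} of a thick subcategory has the isomorphism classes of its simple objects as vertices, with an arrow $S\to T$ when $\Ext^1(S,T)\ne0$. Loops count as oriented cycles.

\subsection{Euclidean quivers}\label{Euclid}
The following facts are in \cite{DR,Ri}. A connected acyclic quiver is Euclidean if and only if some non-zero dimension vector $h$ satisfies $\langle h,-\rangle=-\langle-,h\rangle$. A Euclidean quiver with $r$ vertices has a unique isotropic Schur root $h$, which is sincere and satisfies this identity. An indecomposable $Y$ is regular if and only if $\langle d_Y,h\rangle=0$.

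The regular representations form a thick subcategory, whose simple objects are called \emph{quasi-simple}. It is the direct sum of infinitely many mutually perpendicular tubes. The Ext-quiver of a tube of rank $p$ is an oriented cycle of length $p$, and $\sum(p-1)=r-2$, summed over all tubes. If $p=1$, the quasi-simple object has dimension vector $h$. If $p>1$, the quasi-simple objects are exceptional.

It follows that $\A(h)$ is the category of regular representations. Indeed, every summand $Y$ of an object of $\A(h)$ has $\langle d_Y,h\rangle=0$. Conversely, a regular representation is perpendicular to the quasi-simple object of any rank one tube that contains none of its summands.

\subsection{Semi-invariants}
Let $\SI(Q,d)=k[\rep(Q,d)]^{{\rm SL}_d}$. It is a domain, graded by the characters of ${\rm GL}_d$, which are called weights. Suppose that $\langle d_Y,d\rangle=0$, and let $f:P_1\to P_0$ be a projective resolution of $Y$. Then $C^Y(M)=\det\Hom(f,M)$ is a semi-invariant of weight $\langle d_Y,-\rangle$, independent of $f$ up to a non-zero scalar. We have $C^Y(M)\neq0$ if and only if $Y\perp M$. When $d$ is sincere, distinct vectors $d_Y$ give distinct weights.

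\begin{Theo}[Derksen--Weyman \cite{DW}; see also \cite{SVdB}]\label{Span}
The ring $\SI(Q,d)$ is spanned by the $C^Y$ with $Y\in\A(d)$. If $0\to Y'\to Y\to Y''\to0$ is exact with terms in $\A(d)$, then $C^Y=C^{Y'}C^{Y''}$ up to a non-zero scalar.
\end{Theo}

\section{Projective and injective objects in $\A(\delta)$}

From now on, $\delta$ is an isotropic Schur root and $\A=\A(\delta)$. We write $\mathcal B$ for the dense open set of Schur representations in $\rep(Q,\delta)$. The first lemma is well known; compare \cite{Sch2}.

\begin{Lemma}\label{Basic}
The category $\A$ is thick and contains $\mathcal B$.
\end{Lemma}

\begin{proof}
Since $\rep(Q,\delta)$ is irreducible, any two objects of $\A$ lie in $\lp M$ for a single $M\in\rep(Q,\delta)$. As $\lp M$ is thick and contained in $\A$, the first claim follows.

Suppose that $X\in\mathcal B$ is not in $\A$. As $\langle\delta,\delta\rangle=0$, we have $\Hom(X,M)\ne0$ for all $M\in\rep(Q,\delta)$. By semicontinuity, these spaces are one dimensional for $M$ near $X$, so they form a line bundle there. A local section through ${\rm id}_X$ is invertible near $X$. Hence the orbit of $X$ is open, contrary to $\Ext^1(X,X)\neq0$.
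\end{proof}

Let $X\in\mathcal B$. It is not injective, and we set $Z=\tau^{-1}X$. By \eqref{AR}, the spaces $\Hom(Z,X)$ and $\Ext^1(Z,X)$ are one dimensional. Choose a non-zero $g:Z\to X$, and let $K_X$ and $C_X$ be its kernel and cokernel.

\begin{Lemma}\label{KerCoker}
We have $K_X\perp X$ and $C_X\perp X$. Moreover, $\Ext^1(K_X,Y)=0=\Ext^1(Y,C_X)$ whenever $Y\perp X$. In particular, $K_X$ and $C_X$ are rigid objects of $\A$.
\end{Lemma}

\begin{proof}
Let $S$ be the image of $g$. The maps induced by $g$ factor as
$$\Hom(X,X)\to\Hom(S,X)\hookrightarrow\Hom(Z,X),$$
$$\Ext^1(X,X)\twoheadrightarrow\Ext^1(S,X)\to\Ext^1(Z,X).$$
The four outer spaces are one dimensional. The first composite sends ${\rm id}_X$ to $g$. By \eqref{AR}, the second is dual to the map $\Hom(Z,Z)\to\Hom(Z,X)$ sending ${\rm id}_Z$ to $g$. So both composites are bijective, and therefore all four arrows are bijective. Applying $\Hom(-,X)$ to
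$$0\to K_X\to Z\to S\to0\qquad\text{and}\qquad 0\to S\to X\to C_X\to0$$
now gives $K_X\perp X$ and $C_X\perp X$.

Let $Y\perp X$. Then $\Ext^1(Y,C_X)$ is a quotient of $\Ext^1(Y,X)=0$, and $\Ext^1(K_X,Y)$ is a quotient of $\Ext^1(Z,Y)\cong\Hom(Y,X)^*=0$. Taking $Y=K_X$ and $Y=C_X$ gives the last claim.
\end{proof}

\begin{Prop}\label{Dichotomy}
At least one of the following holds.
\begin{enumerate}[$(1)$]
\item The quiver $Q$ is Euclidean.
\item Some simple object $U$ of $\A$ is projective in $\A$.
\item Some simple object $U$ of $\A$ is injective in $\A$ and has $\langle\delta,d_U\rangle>0$.
\end{enumerate}
\end{Prop}

\begin{proof}
The dimension vectors of $K_X$ and $C_X$ are bounded by $d_Z$ and $\delta$, which do not depend on $X$. By rigidity, only finitely many pairs $(K_X,C_X)$ occur up to isomorphism. One of them, say $(K,C)$, therefore occurs for all $X$ in a dense subset of $\mathcal B$. For each $Y\in\A$, this subset meets the non-empty open set $\{X\mid Y\perp X\}$. By Lemma \ref{KerCoker}, $K$ is projective in $\A$ and $C$ is injective in $\A$.

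If $K\ne0$, let $U$ be a simple subobject of $K$ in $\A$. Since $\Ext^1(U,Y)$ is a quotient of $\Ext^1(K,Y)$, we get (2). If $C\ne0$, a simple quotient $U$ of $C$ in $\A$ is likewise injective in $\A$. It is a quotient of some $X\in\mathcal B\subseteq\A$, so $\langle\delta,d_U\rangle=\dim\Hom(X,U)>0$, and we get (3).

If $K=C=0$, then $d_Z=\delta$, so $\langle\delta,-\rangle=-\langle-,\delta\rangle$. The connected component of $Q$ that supports $\delta$ is then Euclidean. Either it is all of $Q$, or a simple projective representation of another component gives (2).
\end{proof}

We now remove the object $U$. For a thick subcategory $\C$ of some rank, let $\A_\C(d)$ be the perpendicular category of $d$ computed inside $\C$.

\begin{Lemma}\label{Reduce}
Let $U$ be a simple object of $\A$ that is projective or injective in $\A$. In the first case, set $\C=U^\perp$ and $e=0$. In the second case, set $\C=\lp U$ and $e=\langle\delta,d_U\rangle$. Let $\delta'=\delta-e\,d_U$.
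\begin{enumerate}[$(1)$]
\item The object $U$ is exceptional, so $\C$ has rank $n-1$.
\item Each $X\in\mathcal B$ has a Schur subrepresentation $X'\in\C$ with $X/X'\cong U^e$, and $\delta'$ is an isotropic Schur root of $\C$.
\item We have $\A_\C(\delta')=\A\cap\C$. The simple objects of this category are the simple objects of $\A$ other than $U$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Statement (1) is clear. For $Y\in\A$, the multiplicity of $U$ as a composition factor of $Y$ in $\A$ is $\dim\Hom(U,Y)$ in the first case and $\dim\Hom(Y,U)$ in the second. So $\A\cap\C$ consists of the objects of $\A$ in which $U$ does not occur. This proves the last sentence of (3).

Let $X\in\mathcal B$, and recall that $X\in\A$. We claim that $U\perp X$. As $\langle d_U,\delta\rangle=0$, it is enough that one of the two spaces vanishes. In the first case, $\Ext^1(U,X)=0$. In the second, a non-zero map $U\to X$ would be a split monomorphism, which is impossible since $X$ is indecomposable and not rigid.

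In the first case, we can thus take $X'=X$. In the second, $e=\dim\Hom(X,U)$, and a basis of this space gives an exact sequence
$$0\to X'\to X\to U^e\to0$$
in $\A$. The factor $U$ does not occur in $X'$, so $X'\in\C$. From $X'\perp U$ and $U\perp X$ we get $\Hom(X',X')\cong\Hom(X',X)\cong\Hom(X,X)=k$. Also $\langle\delta',\delta'\rangle=\langle\delta',\delta\rangle=0$, since $X'\in\A$. This proves (2).

Finally, let $Y\in\C$. In both cases $Y\perp U^e$. If $Y\in\A$, then $Y\perp X$ for some $X\in\mathcal B$, and hence $Y\perp X'$. Conversely, if $Y\perp N$ for some $N\in\C$ of dimension vector $\delta'$, then $Y\perp N\oplus U^e$, so $Y\in\A$.
\end{proof}

\section{The simple objects of $\A(\delta)$}

In this section, we iterate Lemma \ref{Reduce} and show that the tame category we reach does not depend on the choices made.

\begin{Prop}\label{Structure}
There are a tame connected thick subcategory $\R$, of rank $r$ and with isotropic Schur root $\bar\delta$, exceptional representations $U_1,\ldots,U_{n-r}$, an integer $0\le s\le n-r$ and positive integers $m_{s+1},\ldots,m_{n-r}$ with the following properties.
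\begin{enumerate}[$(a)$]
\item In the list $(U_1,\ldots,U_s,\R,U_{s+1},\ldots,U_{n-r})$, each term is left perpendicular to all later terms. Moreover,
$$\R=\{U_1,\ldots,U_s\}^\perp\cap\lp\{U_{s+1},\ldots,U_{n-r}\}.$$
\item Up to isomorphism, the simple objects of $\A$ are the $U_j$ and the quasi-simple objects of $\R$.
\item Each $X\in\mathcal B$ has a subrepresentation $\bar X\in\R$ of dimension vector $\bar\delta$ such that $X/\bar X$ has a filtration whose factors are the $U_j$ with $j>s$, each occurring $m_j$ times.
\end{enumerate}
\end{Prop}

\begin{proof}
We use induction on $n$. If $Q$ is Euclidean, take $\R=\rep(Q)$; see \S\ref{Euclid}. Otherwise, take $U$ as in Proposition \ref{Dichotomy}, and apply the induction hypothesis to the pair $(\C,\delta')$ of Lemma \ref{Reduce}. In case (2) of the proposition, put $U$ at the beginning of the resulting list. In case (3), put it at the end, with multiplicity $e$. Then $(a)$ follows from the definition of $\C$, $(b)$ from Lemma \ref{Reduce}(3), and $(c)$ from Lemma \ref{Reduce}(2).
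\end{proof}

We fix such data. By $(a)$, the Euler form is block triangular on $K_0(\R)$ and the $d_{U_j}$, with non-degenerate diagonal blocks. Hence the $d_{U_j}$ are linearly independent modulo $K_0(\R)$. Also by $(a)$, the Ext-quiver of $\A$ has no arrow from a term of the list to a later term, and it has no loop at any $U_j$. So \emph{its oriented cycles are exactly the cycles given by the tubes of $\R$}. The next lemma recovers $\R$ from them.

\begin{Lemma}\label{Recover}
Let $\mathcal T$ be a tame connected thick subcategory of $\rep(Q)$, and let $\mathcal S$ be the class of its quasi-simple objects. Then $\mathcal T=\lp(\mathcal S^\perp)$.
\end{Lemma}

\begin{proof}
It suffices to show that $\mathcal S^\perp\subseteq\mathcal T^\perp$. Let $Y\in\mathcal S^\perp$. By adjunction, there is $Y'\in D^b(\mathcal T)$ with $\Hom(T,Y[i])\cong\Hom(T,Y'[i])$ for all $T\in\mathcal T$ and $i\in\mathbb Z$. The object $Y'$ is a sum of shifts of indecomposable objects $E\in\mathcal T$. For each such $E$, we have $T\perp E$ for all regular $T\in\mathcal T$. In particular $\langle h,d_E\rangle=0$, where $h$ is the isotropic Schur root of $\mathcal T$. So $E$ is itself regular and $E\perp E$, which is absurd. Thus $Y'=0$ and $Y\in\mathcal T^\perp$.
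\end{proof}

\begin{Defn}\label{DefR}
We set $\R(Q,\delta)=\lp(\mathcal S^\perp)$, where $\mathcal S$ is the class of simple objects of $\A(\delta)$ that lie on an oriented cycle of its Ext-quiver.
\end{Defn}

By Lemma \ref{Recover}, $\R=\R(Q,\delta)$, whatever choices were made in Proposition \ref{Structure}.

\section{The ring of semi-invariants}

Choose a Euclidean quiver $Q_\R$ and an equivalence $F:\rep(Q_\R)\to\R$. We write $\SI(\R,\bar\delta)$ for $\SI(Q_\R,\bar\delta)$.

\begin{Prop}\label{Ring}
Assume that $\delta$ is sincere. Let $B\subseteq\SI(Q,\delta)$ be the span of the $C^Y$ with $Y$ regular in $\R$.
\begin{enumerate}[$(1)$]
\item The ring $\SI(Q,\delta)$ is a polynomial ring over $B$ in the $n-r$ variables $C^{U_j}$.
\item The algebra $B$ is isomorphic to $\SI(\R,\bar\delta)$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) By Theorem \ref{Span} and Proposition \ref{Structure}$(b)$, $B$ is a graded subalgebra, and $\SI(Q,\delta)$ is the sum of the spaces $B\cdot\prod_j(C^{U_j})^{a_j}$. The weights in such a space have the form $\langle d+\sum_ja_jd_{U_j},-\rangle$ with $d\in K_0(\R)$. They determine the $a_j$, so the sum is direct. As the $C^{U_j}$ are non-zero elements of a domain, (1) follows.

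(2) For a projective $P\in\rep(Q)$, the functor $N\mapsto\Hom(P,FN)$ is exact. It is therefore represented by a projective $LP\in\rep(Q_\R)$, functorially in $P$. Taking for $P$ the indecomposable projectives, we may identify each vector space of $FN$ with a direct sum of vector spaces of $N$, in such a way that the arrows act by polynomials in the matrices of $N$. Setting $N_0=\bigoplus_{j>s}U_j^{m_j}$, we get a morphism of varieties
$$\varphi:\rep(Q_\R,\bar\delta)\to\rep(Q,\delta),\qquad N\mapsto FN\oplus N_0 .$$

Let $Y\in\rep(Q_\R)$ be regular and let $f$ be a projective resolution of $FY$. The map $\Hom(f,FN)=\Hom(Lf,N)$ has kernel $\Hom(Y,N)$, naturally in $N$, so the cokernel of $Lf$ is $Y$. The same map has cokernel $\Ext^1(Y,N)$, which vanishes for $N$ injective, so $Lf$ is a monomorphism. Thus $Lf$ is a projective resolution of $Y$. With these resolutions,
$$C^{FY}(\varphi(N))=C^Y(N)\cdot\det\Hom(f,N_0).$$
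The last factor is a non-zero constant, because $FY\perp N_0$. By Theorem \ref{Span} for $Q_\R$, restriction along $\varphi$ is therefore a surjective homomorphism $\varphi^*:B\to\SI(\R,\bar\delta)$. Since $\bar\delta$ is sincere for $Q_\R$, it sends distinct weight spaces into distinct weight spaces.

It remains to show that a weight vector $b\in B$ with $\varphi^*b=0$ is zero. Let $X\in\mathcal B$. By Proposition \ref{Structure}$(c)$, $X$ is isomorphic to a block triangular point $X_1\in\rep(Q,\delta)$ whose block diagonal part is $\varphi(N)$, where $FN\cong\bar X$. For $Y$ and $f$ as above, the matrix $\Hom(f,X_1)$ is block triangular. Its diagonal blocks are square, since $\langle d_{FY},-\rangle$ vanishes on $\bar\delta$ and on the $d_{U_j}$ with $j>s$. Hence $C^{FY}(X_1)=C^{FY}(\varphi(N))$, and by linearity $b(X_1)=b(\varphi(N))=0$. As $b$ is a weight vector, $b(X)=0$. As $\mathcal B$ is dense, $b=0$.
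\end{proof}

We can now prove the theorem of Paquette and Weyman.

\begin{Theo}\label{Main}
Let $\delta$ be an isotropic Schur root of an acyclic quiver $Q$ with $n$ vertices.
\begin{enumerate}[$(1)$]
\item The category $\R(Q,\delta)$, which depends only on $Q$ and $\delta$, is tame connected. Its isotropic Schur root $\bar\delta$ is the dimension vector of every non-exceptional simple object of $\A(\delta)$.
\item There are exceptional sequences $(M_{n-2},\ldots,M_1)$ of simple objects of $\A(\delta)$. For any of them, set $I=\{i\mid M_i\in\R(Q,\delta)\}$. Then the isomorphism classes of simple objects of $\A(\delta)$ form the disjoint union
$$\{M_i\mid i\notin I\}\ \sqcup\ \{\text{quasi-simple objects of }\R(Q,\delta)\}.$$
No other tame connected thick subcategory gives such a description, for any choice of the sequence and of the subset $I$.
\item Let $r$ be the rank of $\R(Q,\delta)$, and let $n'$ be the number of vertices in the support of $\delta$, so that $n'=n$ if $\delta$ is sincere. Then
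$$\SI(Q,\delta)\cong\SI(\R(Q,\delta),\bar\delta)[x_{r+1},\ldots,x_{n'}].$$
\end{enumerate}
\end{Theo}

\begin{proof}
Statement (1) follows from Proposition \ref{Structure}, \S\ref{Euclid} and the equality $\R=\R(Q,\delta)$.

(2) There are no non-zero morphisms between distinct simple objects of $\A$. So a finite set of them can be ordered into an exceptional sequence if and only if it contains no oriented cycle of the Ext-quiver. This means that it omits at least one quasi-simple object from each tube of $\R$. Such a set has at most
$$(n-r)+\sum(p-1)=n-2$$
elements. Equality holds exactly when it contains all the $U_j$ and omits just one quasi-simple object from each tube. This proves the existence of the sequences, and shows that the $M_i$ with $i\notin I$ are the $U_j$. The description of the simple objects is then Proposition \ref{Structure}$(b)$.

Suppose that $\R'$ also gives such a description. The quasi-simple objects in a tube of $\R'$ form an oriented cycle in the Ext-quiver of $\A$, so they are those of a tube of $\R$. Every tube of $\R$ arises in this way, because it has a quasi-simple object that is not among the $M_i$. Hence $\R'$ and $\R$ have the same quasi-simple objects, and $\R'=\R$ by Lemma \ref{Recover}.

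(3) If $\delta$ is sincere, this is Proposition \ref{Ring}. Otherwise, $\A$ contains the indecomposable projective $P_x$ at a vertex $x$ outside the support of $\delta$. A simple subobject $U$ of $P_x$ in $\A$ is again an indecomposable projective representation $P_y$, and $\delta_y=\langle d_U,\delta\rangle=0$. Then $U^\perp=\rep(Q')$, where $Q'$ is obtained by deleting $y$. Starting the induction of Proposition \ref{Structure} with this $U$ gives $\R(Q,\delta)=\R(Q',\delta)$. Since also $\SI(Q,\delta)=\SI(Q',\delta)$, we conclude by induction on $n$.
\end{proof}

\begin{Cor}
The ring $\SI(Q,\delta)$ is a polynomial ring if $Q_\R$ has type $\widetilde{\mathbb A}$. It is a hypersurface, and not a polynomial ring, if $Q_\R$ has type $\widetilde{\mathbb D}$ or $\widetilde{\mathbb E}$.
\end{Cor}

\begin{proof}
By \cite{SW}, the ring $\SI(Q_\R,\bar\delta)$ is a polynomial ring in type $\widetilde{\mathbb A}$ and a singular hypersurface in the other types. Adjoining variables preserves both properties.
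\end{proof}

\section{Comparison with the construction by reflections}

In \cite{PW}, the root $\bar\delta$ and the category $\R(Q,\delta)$ are obtained recursively. Take $(M_{n-2},\ldots,M_1)$ as in Theorem \ref{Main}, complete it to an exceptional sequence $(M_{n-2},\ldots,M_1,V_1,W_1)$, and set $\delta_1=\delta$. For $1\le i\le n-2$, let $\C_i$ be the thick subcategory generated by $M_i,V_i,W_i$, and put
$$e_i=\max(0,\langle\delta_i,d_{M_i}\rangle),\qquad \delta_{i+1}=\delta_i-e_id_{M_i}.$$
If $e_i=0$, set $(V_{i+1},W_{i+1})=(V_i,W_i)$. If $e_i>0$, reflect $V_i$ and $W_i$ to the left of $M_i$, to get an exceptional sequence $(V_{i+1},W_{i+1},M_i)$ in $\C_i$. In \cite{PW}, the second case is described by saying that $M_i$ is preinjective in $\C_i$; we use the numerical form of this condition, for which see \cite[Lemma 4.5]{PW}.

\begin{Prop}\label{Compare}
We have $\delta_{n-1}=\bar\delta$. With $I$ as in Theorem \ref{Main}, the thick subcategory generated by $V_{n-1}$, $W_{n-1}$ and the $M_i$ with $i\in I$ is $\R(Q,\delta)$.
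\end{Prop}

\begin{proof}
Set $\mu_i=m_j$ if $M_i\cong U_j$ with $j>s$, and $\mu_i=0$ otherwise. We show by induction that $\delta_i=\bar\delta+\sum_{l\ge i}\mu_ld_{M_l}$. For $i=1$, this follows from Proposition \ref{Structure}$(c)$. If it holds for $i$, then $\langle\delta_i,d_{M_i}\rangle=\langle\bar\delta,d_{M_i}\rangle+\mu_i$. The first term is at most zero, because $\bar\delta$ is the dimension vector of a simple object of $\A$ other than $M_i$. It vanishes when $\mu_i>0$, by $(a)$. So $e_i=\mu_i$, which completes the induction and gives $\delta_{n-1}=\bar\delta$.

We next claim that $V_i\oplus W_i\perp M_l$ if $l<i$ and $\mu_l>0$, and that $M_l\perp V_i\oplus W_i$ for all other $l$. This is true for $i=1$, and it passes from $i$ to $i+1$ when $\mu_i=0$. Let $\mu_i>0$. Each $M_l$ with $l\ne i$ is perpendicular to $M_i$ on the same side as it is to $V_i\oplus W_i$. This follows from $(a)$ if $\mu_l=0$, and from the order of the exceptional sequence if $\mu_l>0$. So $M_l$ is perpendicular on that side to all of $\C_i$, and in particular to $V_{i+1}\oplus W_{i+1}$. Since $V_{i+1}\oplus W_{i+1}\perp M_i$ by construction, the claim follows.

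For $i=n-1$, the claim and $(a)$ show that $V_{n-1},W_{n-1}\in\R$. Preceded by the $r-2$ objects $M_i$ with $i\in I$, they form an exceptional sequence of length $r$ in $\R$, which therefore generates $\R$.
\end{proof}

In \cite[Definition 6.1]{PW}, the set $I$ is instead taken to be $\{i\mid\C_i\text{ is tame connected}\}$. Whenever the resulting category is tame connected and describes the simple objects as stated, it equals ours, by Theorem \ref{Main}(2). The following example shows that it does not always do so.

\begin{Exam}\label{Ex}
Let $Q$ be the Euclidean quiver with arrows $1\to2\to3\to4$ and $1\to4$, and let $\delta=(1,1,1,1)$. There is a tube of rank three. Its quasi-simple objects are the simple representations $S_2$ and $S_3$ and the indecomposable $E$ of dimension vector $(1,0,0,1)$. Take
$$(M_2,M_1,V_1,W_1)=(S_3,S_2,P_2,S_1).$$
No reflection occurs. The category $\C_1=S_3^\perp$ is tame connected. The category $\C_2$ is disconnected, since $S_3$ is perpendicular on both sides to $P_2\oplus S_1$. The original rule thus gives $I=\{1\}$ and the subcategory $S_3^\perp$. But $E$ is simple in $\A(\delta)$, is not $M_2$, and does not lie in $S_3^\perp$. Definition \ref{DefR} gives $I=\{1,2\}$ and $\R(Q,\delta)=\rep(Q)$.
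\end{Exam}

\end{document}
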